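\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Dynamical degrees of Hurwitz correspondences]{Dynamical Degrees, Degenerations and Equidistribution of Hurwitz Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

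\begin{abstract}
A postcritically finite branched covering of the sphere determines a multivalued self-map of $M_{0,n}$, its Hurwitz correspondence. Ramadas proved that the dynamical degrees of this correspondence never increase, and that they strictly decrease if the covering has a periodic critical point. We determine in all cases when the topological degree is dominant: it is strictly larger than every other dynamical degree unless the covering has orbifold signature $(2,2,2,2)$. Outside this case we deduce that all orbits of the correspondence, and its periodic points, equidistribute with respect to one probability measure on $M_{0,n}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hurwitz space of rational functions has two maps to the moduli space of pointed rational curves, one remembering marked points on the target and the other marked points on the source. When the two sets of labels are identified, the pair of maps can be iterated. In this paper we study the resulting dynamical system through the way covers degenerate at the boundary of moduli space.

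\subsection{Summary}

Let $\varphi$ be a branched self-covering of the sphere with a finite postcritical set of size $n\geq 4$. Its Hurwitz correspondence has dynamical degrees $\Theta_0,\ldots,\Theta_{n-3}$, which measure the growth of cycles of each dimension under iteration. The number $\Theta_0$ is the topological degree, a Hurwitz number. Our main result is that $\Theta_0>\Theta_k$ for all $k\geq1$ if and only if the orbifold of $\varphi$ does not have signature $(2,2,2,2)$ (Theorem \ref{thm:main}).

On the algebraic side, the degree of a curve in moduli space can be read off at the boundary. This identifies $\Theta_1/\Theta_0$ with the spectral radius of a matrix, obtained by averaging Thurston's linear map over the branches of the correspondence (Proposition \ref{prop:radius}).

On the analytic side, we choose branches at random and follow a holomorphic disc. If the spectral radius is one, then in the limit we find a disc on which no branch contracts the Teichm\"uller metric. The difficulty is that this disc may lie in a boundary stratum. We show that almost surely no essential curve lifts with degree one forever (Proposition \ref{prop:levy}). Together with a lemma on coverings of the sphere (Lemma \ref{lem:disc}), this forces the disc into the interior, where the signature $(2,2,2,2)$ is the only possibility.

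We end the paper with the dynamical consequences. Outside the exceptional case, the images of every point of $M_{0,n}$ equidistribute, and so do the periodic points (Theorem \ref{thm:equi}). In particular, for all large $m$ one can insert homeomorphisms into the iterate $\varphi^m$ so that it becomes equivalent to a rational map.

A quadratic covering with five postcritical points serves as a running example.

\subsection{Context and further directions}

Thurston's characterization of rational maps \cite{DH} rests on the pullback map that $\varphi$ induces on Teichm\"uller space. Koch \cite{Koch} showed that this transcendental map covers an algebraic correspondence on moduli space. Its dynamical degrees were computed in special cases by Koch and Roeder \cite{KR}, and studied in general by Ramadas \cite{Ra18,Ra20}. Dominance of the topological degree is the hypothesis of the basic equidistribution theorems of complex dynamics in several variables \cite{Gu,DS06}. This raises two questions.
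\begin{description}
\item[Dominance] For which $\varphi$ is $\Theta_0$ larger than all other dynamical degrees?
\item[Distribution] How are the orbits and the periodic points of the correspondence distributed in moduli space?
\end{description}
The closest earlier result is Ramadas's inequality, recalled in Theorem \ref{thm:ramadas}. It gives dominance when $\varphi$ has a periodic critical point. Otherwise (for a rational map, when the Julia set is the whole sphere) it gives only $\Theta_0\geq\Theta_1$. For $n=4$ the Schwarz lemma decides when equality holds. For $n\geq5$ the question was, to our knowledge, open.

We answer the first question completely, and the second whenever dominance holds. The count of poles in Lemma \ref{lem:poles} is the argument of Douady and Hubbard \cite{DH}. The shrinking of curves that lift with degree one is the mechanism behind Levy cycles \cite{Levy}. The relation between Thurston's linear map and boundary divisors appears in \cite{KR,Ra24}. In the last section we use a drift function in the style of Eskin and Margulis \cite{EM}, and contraction of random iterations as in \cite{DF}.

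We do not decide whether the later inequalities $\Theta_k\geq\Theta_{k+1}$ are strict, nor whether $\Theta_1/\Theta_0$ is bounded away from $1$ independently of the non-exceptional map $\varphi$.

\section{Background and Notation}

\subsection{Hurwitz Correspondences}

A \emph{Thurston map} is an orientation preserving branched covering $\varphi:S^2\to S^2$ of degree $d\geq2$ whose postcritical set $P$, the union of the forward orbits of the critical values, is finite. We assume $n=|P|\geq4$ and call the points of $P$ \emph{marked}. We fix $r\geq 1$ such that every marked point is a critical value of $\varphi^r$.

\begin{defn}
The map $\varphi$ is \emph{Euclidean} if $n=4$, all critical points are simple, and none of them is marked. Equivalently, its orbifold has signature $(2,2,2,2)$.
\end{defn}

Let $\T$ be the Teichm\"uller space of $(S^2,P)$ and $G$ the pure mapping class group. The group $G$ acts freely on $\T$, with quotient $\pi:\T\to\M=M_{0,P}$. A Thurston map $F$ with postcritical set $P$ pulls back complex structures, and so defines a holomorphic map $\sigma_F:\T\to\T$.

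The classes of homeomorphisms $h$ such that $h\circ\varphi=\varphi\circ h'$, with $h'$ also fixing $P$ pointwise, form a subgroup $G_\varphi\subset G$ of finite index $N$. The quotient $\HH=\T/G_\varphi$ is a component of a Hurwitz space of rational functions with source and target marked by $P$. The \emph{Hurwitz correspondence} consists of the two algebraic maps
$$
\tau:\HH\to\M,\qquad s:\HH\to\M
$$
that record the marked target and the marked source. The map $\tau$ is an unramified covering of degree $N$, and $s$ is induced by $\sigma_\varphi$ \cite{Koch,KPS}.

Let $\Mb$ be the space of stable $P$-marked rational curves. The cross-ratios embed $\Mb$ in a product of projective lines \cite{GHP}. The sum $L$ of the pullbacks of a point from all factors is very ample, and is equivalent to an effective boundary divisor.

The $m$-th iterate of the correspondence is
$$
\HH_m=\{(f_1,\ldots,f_m)\in\HH^m: s(f_j)=\tau(f_{j+1})\text{ for }j<m\},
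$$
with the maps $\tau_m=\tau(f_1)$ and $s_m=s(f_m)$. The \emph{dynamical degrees} \cite{DS08} are
$$
\Theta_k=\lim_{m\to\infty}\bigl(s_m^*L^k\cdot\tau_m^*L^{n-3-k}\bigr)^{1/m},
$$
computed on compactifications of $\HH_m$ to which both maps extend. Thus $\Theta_0=N$.

\begin{thm}[Ramadas \cite{Ra20}]\label{thm:ramadas}
For every Thurston map, $\Theta_0\geq\Theta_1\geq\cdots\geq\Theta_{n-3}$. If $\varphi$ has a periodic critical point, then $\Theta_k\geq c\,\Theta_{k+1}$ for all $k$, with a constant $c>1$.
\end{thm}

\begin{example}\label{ex:running}
Let $d=2$, with critical values $v_1,v_2$ and
$$
v_1\mapsto x\mapsto p\mapsto p,\qquad v_2\mapsto q\mapsto q.
$$
A point of $\HH$ is the function $z\mapsto z^2$, with $(v_1,v_2)=(0,\infty)$ in the target and $(p,x,q,v_2,v_1)=(\alpha,-\alpha,\beta,-\beta,t)$ in the source. So $\HH$ is the open subset of $\bbP^2$ where $\alpha^2,\beta^2,t^2$ are distinct and nonzero. Here $\Theta_0=4$ and $\Theta_2=\deg s=2$. No critical point is periodic, and Theorem \ref{thm:ramadas} gives only $2\leq\Theta_1\leq4$.
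\end{example}

\subsection{Boundary Strata}\label{sec:strata}

A simple closed curve in $S^2\smallsetminus P$ is \emph{essential} if each side contains at least two marked points. A \emph{multicurve} $\Gamma$ is a possibly empty set of disjoint, pairwise non-isotopic essential curves. The components $U$ of $S^2\smallsetminus\Gamma$ are its \emph{pieces}, and the complementary discs of a piece are its \emph{holes}.

The augmented Teichm\"uller space is a union of strata $\T_\Gamma$, and its quotient by $G$ is $\Mb$ \cite{HK}. A point of $\T_\Gamma$ makes each piece $U$ into a hyperbolic punctured sphere $Y$, with one puncture for each hole and each marked point of $U$. The space $\T_\Gamma$ is the universal cover of an open stratum $\M_\Gamma\subset\Mb$. We write $D_S=D_{P\smallsetminus S}$ for the boundary divisor where a curve surrounding $S\subset P$ is pinched.

Let $F$ be as above. The essential components of $F^{-1}(\Gamma)$, up to isotopy, form a multicurve $F^*\Gamma$. Each piece $U'$ of $F^*\Gamma$ \emph{lies over} one piece $U$ of $\Gamma$: it is obtained from a component of $F^{-1}(U)$ by filling in the complementary discs with at most one marked point.

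Selinger \cite{Se} proved that $\sigma_F$ extends continuously to the augmented space. It maps $\T_\Gamma$ holomorphically to $\T_{F^*\Gamma}$, by pulling back complex structures piece by piece. In this way $F$ induces a rational function
\begin{equation}\label{eq:piece}
f:\overline{Y'}\to\overline{Y},\qquad f^{-1}(Y)\subset Y',
\end{equation}
which is unramified over $Y$. Its local degree at a hole is the degree of $F$ on the boundary of that hole.

Let $\overline\HH$ be the normalization of $\Mb$ in the function field of $\HH$. It is the normalization of a space of admissible covers \cite{HM,Ra18}. The map $\tau:\overline\HH\to\Mb$ is finite and flat, and $s$ extends to a morphism $\overline\HH\to\Mb$. For a cycle $B$ on $\Mb$ we set
$$
\Phi B=\tfrac1N\,s_*\tau^*B.
$$

\subsection{Words and Lineages}

Choose homeomorphisms $h_1=\mathrm{id},h_2,\ldots,h_N$ representing $G/G_\varphi$, and put $\varphi_i=h_i\circ\varphi$. For every orientation preserving homeomorphism $h$ fixing $P$ pointwise, there are a permutation $i\mapsto j$ and homeomorphisms $h'_i$ fixing $P$ pointwise such that
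\begin{equation}\label{eq:perm}
h\circ\varphi_i=\varphi_j\circ h'_i.
\end{equation}
The images of $\pi(y)$ under the correspondence are the $N$ points $\pi\sigma_{\varphi_i}(y)$. By continuity the same is true, with multiplicities, at the boundary.

Throughout, $i_1,i_2,\ldots$ is a word of independent uniformly distributed letters in $\{1,\ldots,N\}$, and
$$
F_m=\varphi_{i_1}\circ\cdots\circ\varphi_{i_m},\qquad y_m=\sigma_{F_m}(y_0),\qquad \Gamma_m=F_m^*\Gamma.
$$
By \eqref{eq:perm}, the law modulo $G$ of the pullbacks of any object depends only on the $G$-orbit of that object. In particular $\pi(y_m)$ is a Markov chain on $\Mb$.

From now on each curve comes with a chosen side, and its preimages inherit one. The \emph{type} of an essential curve is the set $S\subset P$ of marked points on the chosen side. Types classify curves up to $G$, and we regard functions of types as functions of curves.

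\begin{defn}
A \emph{lineage} is a finite or infinite sequence of essential curves $\gamma_0,\gamma_1,\ldots$ in which $\gamma_m$ is a component of $\varphi_{i_m}^{-1}(\gamma_{m-1})$. It is a \emph{Levy lineage} if all the maps $\gamma_m\to\gamma_{m-1}$ have degree one. If $\gamma_0$ is disjoint from a multicurve $\Gamma$, the lineage is \emph{$\Gamma$-inner} if no $\gamma_m$ is isotopic to a curve of $\Gamma_m$.
\end{defn}

Preimages of inessential curves are inessential. So the essential components of $F_m^{-1}(\gamma_0)$ are the last terms of the lineages of length $m$. Each curve has at most $d$ preimages, so K\"onig's lemma produces infinite lineages from arbitrarily long ones.

\begin{defn}
The \emph{averaged Thurston matrix} $A$ acts on functions $w$ of types by
$$
(A^mw)(\gamma)=\E\sum_{\gamma=\gamma_0,\ldots,\gamma_m}\frac{w(\gamma_m)}{\deg(\gamma_m\to\gamma_0)},
$$
where the sum is over lineages. We write $(A^m_\Gamma w)(\gamma)$ for the same expectation with the sum restricted to $\Gamma$-inner lineages. We also put $D_w=\sum_Sw(S)D_S$.
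\end{defn}

\section{The First Dynamical Degree}

In this section we state the main theorem and translate it into a statement about the spectral radius $\rho(A)$.

\begin{thm}\label{thm:main}
Let $\varphi$ be a Thurston map with at least four postcritical points. If $\varphi$ is Euclidean, then $\Theta_0=\Theta_1$. Otherwise $\Theta_0>\Theta_k$ for every $k\geq1$.
\end{thm}

\begin{proof}
Suppose $\varphi$ is Euclidean. A quadratic differential with simple poles at the four marked points pulls back to another such differential. So $s$, like $\tau$, is a local isometry between hyperbolic surfaces of finite area, and $\Theta_1=\deg s=N$.

Otherwise Propositions \ref{prop:radius} and \ref{prop:gap} give $\Theta_1=N\rho(A)<\Theta_0$, and Theorem \ref{thm:ramadas} gives $\Theta_k\leq\Theta_1$.
\end{proof}

Let $B\subset\Mb$ be an irreducible complete curve whose general point lies in $\M_\Gamma$. A \emph{cusp} of $B$ is a point of its normalization that lies outside $\M_\Gamma$. At a cusp further curves $\gamma$ are pinched. Each has a multiplicity $c_\gamma>0$, the local intersection number with the corresponding boundary divisor of the closure of $\M_\Gamma$. We call these curves, taken over all cusps and with both choices of side, the \emph{vanishing curves} of $B$.

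\begin{lemma}\label{lem:mult}
Let $w\geq0$ be a function of types.
\begin{enumerate}
\item As divisors, $\tau_*s^*D_w=N\,D_{Aw}$. Hence $D_w\cdot\Phi B=D_{Aw}\cdot B$.
\item $D_w\cdot\Phi^mB\leq\sum_\gamma c_\gamma\,(A_\Gamma^mw)(\gamma)$, where $\gamma$ runs over the vanishing curves of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monodromy of the family of punctured spheres around a cusp is the multitwist with exponent $c_\gamma$ about each curve pinched there. If $d!$ divides $k$, its $k$-th power lifts through each $\varphi_i$. The lift is the multitwist with exponent $kc_\gamma/\deg(\gamma'\to\gamma)$ about each component $\gamma'$ of $\varphi_i^{-1}(\gamma)$.

After a base change of order $k$, the $N$ branches of the correspondence are therefore single valued near the cusp, and these exponents are their multiplicities. Exponents of isotopic curves add up. Curves that are inessential or not $\Gamma$-inner are discarded, since their twists are trivial on the pieces of $\varphi_i^*\Gamma$.

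For $\Gamma=\emptyset$ and a small disc transverse to $D_S$ at a general point, this proves (1). Iterating shows that the right side of (2) is the contribution of the cusps of $\Phi^mB$ to $D_w\cdot\Phi^mB$. The remaining contributions come from divisors $D_S$ that contain a component of $\Phi^mB$. They are nonpositive, because the conormal class of $D_S$ is a sum of two $\psi$-classes, hence nef.
\end{proof}

Fix a smooth curve $B_0\subset\Mb$ cut out by $n-4$ general members of $|L|$. Then $B_0^\circ=B_0\cap\M$ is a hyperbolic surface of finite area, and $D_S\cdot B_0>0$ for every $S$.

\begin{prop}\label{prop:radius}
The numbers $L\cdot\Phi^mB_0$ and $\|A^m\|$ are comparable up to constants independent of $m$, and they are bounded. In particular $\Theta_1=N\rho(A)$ and $\rho(A)\leq1$.
\end{prop}

\begin{proof}
Let $\mathbf 1$ be the constant function. The class $L$ is ample and equivalent to an effective boundary divisor, and every component of $\Phi^mB_0$ meets $\M$. So $L\cdot\Phi^mB_0$ is comparable to
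$$
D_{\mathbf 1}\cdot\Phi^mB_0=\sum_S(A^m\mathbf 1)(S)\,(D_S\cdot B_0),
$$
which is comparable to $\|A^m\|$.

The preimage of $B_0^\circ$ in $\HH_m$ is an unramified cover of degree $N^m$. Each cross-ratio of $s_m$ omits $0,1,\infty$ on this cover, so by Riemann--Hurwitz it has degree at most $N^m|\chi(B_0^\circ)|$. Thus $L\cdot\Phi^mB_0\leq\binom n4|\chi(B_0^\circ)|$. Finally $N^m\,L\cdot\Phi^mB_0=s_m^*L\cdot\tau_m^*L^{n-4}$, which gives the formula for $\Theta_1$.
\end{proof}

\subsection{Extended Example: A Quadratic Covering}

In Example \ref{ex:running} we may forget sides, which does not change $\rho(A)$, and name a curve by the two points it surrounds. The averaged weighted preimages are
\begin{align*}
pq,\ v_1v_2&\mapsto\tfrac12(pq+qx+pv_2+xv_2), & pv_1,\ pv_2&\mapsto\tfrac12\,px,\\
qx&\mapsto\tfrac12(v_1v_2+qv_1), & qv_1,\ qv_2&\mapsto\tfrac12\,qv_2,\\
px&\mapsto\tfrac12(pv_1+xv_1), & xv_1,\ xv_2&\mapsto0.
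\end{align*}
For instance, $p$ and $q$ collide in the target when $\alpha=\pm\beta$. One sign pinches $pq$ and $xv_2$ in the source, and the other pinches $pv_2$ and $qx$. The block on $pq,qx,v_1v_2$ has spectral radius $(1+\sqrt5)/4$, and the other blocks have spectral radius at most $1/2$. So
$$
(\Theta_0,\Theta_1,\Theta_2)=(4,\ 1+\sqrt5,\ 2).
$$

\section{Lifting Discs}

In the example, a disc containing $p$ and $q$ lifts homeomorphically to such a disc under half of the branches. In this section we show that this kind of behavior cannot continue indefinitely. In the two lemmas, $f:S^2\to S^2$ is any branched covering whose set of critical values is exactly $P$. Arcs and paths avoid $P$ except at their endpoints. Discs are closed, with no marked point on the boundary.

\begin{lemma}\label{lem:arc}
Let $a,z\in P$ be distinct, and let $a'\in f^{-1}(a)$ be a non-critical point. There is a simple arc from $a$ to $z$ whose lift from $a'$ ends at a critical point.
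\end{lemma}

\begin{proof}
Some path $\beta:[0,1]\to S^2$ from $a$ to $z$ has such a lift. Choose one in general position with as few double points as possible, and suppose it has any. Let $\beta(t_1)=\beta(t_2)$ with $t_1<t_2$ and $t_2$ maximal.

The path $\beta|_{[0,t_1]}$ followed by $\beta|_{[t_2,1]}$ has fewer double points, so its lift ends at a non-critical point. Now modify $\beta$ near $t_1$ by a detour that runs along $\beta|_{[t_2,1]}$, turns around $z$, and comes back. This removes one double point and creates none. The lift of the detour turns around a non-critical point, so it returns to the sheet where it started. The lift of the new path therefore still ends at a critical point, contradicting minimality.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $Z\subsetneq P$ with $|Z|\geq2$, let $a\in Z$, and let $a'\in f^{-1}(a)$. There is a disc $\Delta$ with $\Delta\cap P=Z$ such that the component $\Delta'$ of $f^{-1}(\Delta)$ containing $a'$ has a boundary curve of degree greater than one.
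\end{lemma}

\begin{proof}
Suppose that for every such disc all boundary curves of $\Delta'$ have degree one. We can choose $\Delta$ so that $\Delta'\to\Delta$ has degree at least two. This is clear if $a'$ is critical, and otherwise we take a disc containing an arc from Lemma \ref{lem:arc} with $z\in Z\smallsetminus\{a\}$. Fix $b\in\partial\Delta$ and put $O=f^{-1}(b)\cap\Delta'$.

Let $\eta$ be a simple arc outside $\Delta$ from $b$ to a point of $P\smallsetminus Z$, and let $\lambda$ be the loop that follows $\eta$ and turns once around that point. We claim that the monodromy of $\lambda$ preserves $O$.

Fix $o\in O$. Standard loops around the points of $Z$ generate a group that is transitive on $O$, and their product acts trivially on $O$. As $|O|\geq2$, a loop around some $z\in Z\smallsetminus\{a\}$ moves $o$. So there is a simple arc $\beta\subset\Delta$ from $b$ to $z$ whose lift from $o$ ends at a critical point $z'$.

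Choose a star $T\subset\Delta$ of arcs from $b$ to the points of $Z\smallsetminus\{z\}$, meeting $\beta$ only at $b$, with all arcs leaving $b$ on the same side of $\beta$. Let $\beta^*$ be a simple arc from $b$ to $z$ that bounds with $\beta$ a thin bigon containing $\eta$. It meets $T\cup\beta$ only at its endpoints, and we choose the side of $T$ so that $\beta^*$ is homotopic to $\lambda$ followed by $\beta$.

Let $T'$ be the component of $f^{-1}(T)$ containing $a'$. Our assumption applies to regular neighborhoods of both $T\cup\beta$ and $T\cup\beta^*$. In both cases it says that, on the sheets of the component containing $a'$, the loop around $z$ acts as the inverse of the loop around $T$. Hence both sets of sheets equal $T'\cap f^{-1}(b)$, which is therefore $O$, and the two loops around $z$ send $o$ to the same point $o'\neq o$ of $O$. So the lifts of $\beta$ from $o$ and $o'$ both end at $z'$, and the lifts of $\beta^*$ from $o$ and $o'$ also have a common endpoint $z''$.

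The two lifts of $\beta$, together with a simple path in $T'$ from $o'$ to $o$, form a Jordan curve $J$. The cyclic order of the lifts of $T,\beta,\beta^*$ is the same at $o$ and at $o'$. But $J$ leaves $o$ along a lift of $\beta$, and arrives at $o'$ along one. Thus the two lifts of $\beta^*$ start on opposite sides of $J$. Their interiors miss $J$, so $z''\in J$, which forces $z''=z'$. It follows that $\lambda$ sends $o$ to the starting point of a lift of $\beta$ ending at $z'\in\Delta'$. This point lies in $O$, and the claim is proved.

Such loops $\lambda$ and the loops in $\Delta$ generate $\pi_1(S^2\smallsetminus P,b)$. So $O$ is the whole fiber and $\Delta'=f^{-1}(\Delta)$. The components of $S^2\smallsetminus\Delta'$ are discs whose boundaries have degree one, so there is no critical value outside $\Delta$. This contradicts $Z\neq P$.
\end{proof}

A \emph{backward orbit} is a sequence $(a_m)_{m\geq 0}$ in $P$ with $\varphi(a_{m+1})=a_m$. It consists of periodic points and is determined by any one term. In particular there are finitely many, and a backward orbit defined only for large $m$ extends uniquely to all $m$.

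\begin{cor}\label{cor:disc}
Fix a backward orbit $(a_m)$. Suppose that to some words $i_1,\ldots,i_m$ we have assigned a disc $\Delta_m\ni a_m$ with $2\leq|\Delta_m\cap P|<n$. Then the following event has probability zero: for all large $m$ the disc $\Delta_m$ is defined, and all boundary curves of the component of
$$
(\varphi_{i_{m+1}}\circ\cdots\circ\varphi_{i_{m+r}})^{-1}(\Delta_m)
$$
containing $a_{m+r}$ have degree one.
\end{cor}

\begin{proof}
Condition on $i_1,\ldots,i_m$, and apply Lemma \ref{lem:disc} to $f=\varphi^r$, $Z=\Delta_m\cap P$ and $a'=a_{m+r}$. The resulting disc has the form $h^{-1}(\Delta_m)$ for a homeomorphism $h$ fixing $P$. By \eqref{eq:perm}, $h\circ\varphi^r=\varphi_{j_1}\circ\cdots\circ\varphi_{j_r}\circ h'$ for some word. So the stated condition fails at time $m$ with conditional probability at least $N^{-r}$. Apply this at the times $m,m+r,m+2r,\ldots$.
\end{proof}

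\section{Levy Lineages}

The goal of this section is the following statement. It holds for all Thurston maps, Euclidean or not.

\begin{prop}\label{prop:levy}
Let $\gamma$ be an essential curve. Almost surely, no infinite Levy lineage starts at $\gamma$.
\end{prop}

A curve may lift with degree one although neither disc that it bounds does, so Corollary \ref{cor:disc} does not apply directly. We use a stationary measure to produce discs that do lift.

\subsection{A Stationary Measure}

Let $\K$ be the space of holomorphic maps $u$ from the unit disc $\bbD$ to $\Mb$ whose image lies in a single open stratum, with the topology of locally uniform convergence. The condition means that each cross-ratio of $u$ either omits $0,1,\infty$ or is identically one of these values. By the theorems of Montel and Hurwitz, $\K$ is compact.

Lifting $u$ to $\T_\Gamma$, applying $\sigma_{F_m}$ and projecting defines a Markov chain $u_m$ on $\K$. The unordered $N$-tuple of successors of $u$ depends continuously on $u$. Indeed, its value at each point of $\bbD$ does, because $\tau$ is finite and flat. The identity theorem then identifies every limit of successors.

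Let $\nu_0$ be the law of a universal covering map $\bbD\to B_0^\circ\subset\Mb$ whose derivative at $0$ is distributed according to normalized Liouville measure. Let $\nu_m$ be the resulting law of $u_m$. Along some sequence $m_k\to\infty$, the averages $\frac1{m_k}\sum_{m<m_k}\nu_m$ converge to a stationary probability measure $\nu$ on $\K$.

For a smooth closed $(1,1)$-form $\omega$ on $\Mb$, let $\omega(u)$ be the density of $u^*\omega$ at $0$ with respect to hyperbolic area. This is a continuous function on $\K$, so
\begin{equation}\label{eq:nu}
\area(B_0^\circ)\int\omega(u)\,d\nu(u)=\lim_{k\to\infty}\frac1{m_k}\sum_{m<m_k}[\omega]\cdot\Phi^mB_0.
\end{equation}
Call $\Gamma$ \emph{charged} if the maps with image in $\M_\Gamma$ have positive $\nu$-measure. By stationarity, the pullback of a charged multicurve under any word is charged.

\begin{lemma}\label{lem:inner}
Let $w\geq0$ be a nonzero rational function of types with $Aw=w$. There are a charged multicurve $\Gamma$ and a curve $\gamma$ disjoint from it such that $\inf_m(A_\Gamma^mw)(\gamma)>0$.
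\end{lemma}

\begin{proof}
Let $X$ be the union of the closures of the charged strata. Suppose that $-D_w$ is nef on $X$. Then $\epsilon L-D_w$ is ample on $X$ for each rational $\epsilon>0$, so a multiple of it has a Fubini--Study metric on $X$. Extend the defining sections locally and use a partition of unity. This gives a smooth metric on all of $\Mb$ whose curvature is semipositive along the strata of $X$.

By Lemma \ref{lem:mult}(1), $D_w\cdot\Phi^mB_0=D_w\cdot B_0$ for all $m$. So \eqref{eq:nu} and Proposition \ref{prop:radius} give $D_w\cdot B_0\leq C\epsilon$ with $C$ independent of $\epsilon$. This is impossible, since $D_w\cdot B_0>0$.

Hence $D_w\cdot B>0$ for some irreducible curve $B\subset X$. Its general point lies in a stratum $\M_{\Gamma'}$, where $\Gamma'$ contains a charged multicurve $\Gamma$. By Lemma \ref{lem:mult},
$$
0<D_w\cdot B=D_w\cdot\Phi^mB\leq\sum_\gamma c_\gamma(A^m_{\Gamma'}w)(\gamma)\leq\sum_\gamma c_\gamma(A^m_\Gamma w)(\gamma).
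$$
There are finitely many terms, and each is non-increasing in $m$ because $Aw=w$. So one of them stays bounded away from zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:levy}}

Suppose the proposition fails. Then there is a type $S$ with the following property: for some initial curve, with positive probability, an infinite Levy lineage has type $S$ infinitely often. Choose such an $S$ with $|S|$ minimal. By the Markov property we may take the initial curve to have type $S$.

\smallskip
\emph{Step 1: a martingale.} Let $\C$ be the set of types that can both be reached from $S$ and lead to $S$ along lineages. Let $A_\C$ be the corresponding irreducible block of $A$, and let $A'_\C\leq A_\C$ be the matrix that counts only lifts of degree one. The expected number of returns to $S$ along Levy lineages is infinite, so $\rho(A'_\C)\geq1$. Since $\rho(A)\leq1$, the Perron--Frobenius theorem gives $A'_\C=A_\C$ and $\rho(A_\C)=1$.

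In particular every lineage with types in $\C$, which we call a \emph{$\C$-lineage}, is a Levy lineage. The block on $\C\smallsetminus\{S\}$ has spectral radius less than one. So almost surely every infinite $\C$-lineage has type $S$ infinitely often.

Let $w$ be a positive rational vector on $\C$ fixed by $A_\C$. For an initial curve $\gamma$ with type in $\C$, let $W_m$ be the sum of $w(\gamma_m)$ over the $\C$-lineages of length $m$. This is a nonnegative martingale. Its limit $W_\infty$ is positive whenever an infinite $\C$-lineage exists.

The function $\gamma\mapsto\E W_\infty$ is thus a nonzero fixed vector of $A_\C$, so it equals $cw$ with $c>0$. Then $\E[W_\infty\mid i_1,\ldots,i_m]=cW_m$, and letting $m\to\infty$ gives $c=1$. Hence $W_m$ is uniformly integrable. We use this as follows. Consider a property of $\C$-lineages that passes to initial segments.
\begin{itemize}
\item[$(*)$] If the expected number of $\C$-lineages of length $m$ with the property does not tend to zero, then with positive probability there is an infinite one.
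\end{itemize}
Indeed, that number is at most $W_m/\min w$. So the probability that it is nonzero cannot tend to zero, and K\"onig's lemma applies.

\smallskip
\emph{Step 2: an inner lineage.} Extend $w$ by zero to all types. Then $Aw\geq w$, so by Proposition \ref{prop:radius} the sequence $A^mw$ increases to a finite limit $\bar w$ with $A\bar w=\bar w$. This limit is the projection of $w$ to $\ker(A-1)$ along the image of $A-1$, so it is rational. It equals $w$ on $\C$, and it vanishes on types that do not lead to $\C$.

Lemma \ref{lem:inner} gives a charged $\Gamma$ and a curve $\gamma$ with $\inf_m(A^m_\Gamma\bar w)(\gamma)>0$. The lineages whose $k$-th term has type outside $\C$ contribute at most $(A^k(\bar w-w))(\gamma)$, which tends to zero as $k\to\infty$. After replacing $(\Gamma,\gamma)$ by a suitable $(\Gamma_k,\gamma_k)$, we may therefore assume that $\gamma$ has type in $\C$. Now only $\C$-lineages contribute to $(A^m_\Gamma\bar w)(\gamma)$. By $(*)$, with positive probability there is an infinite $\Gamma$-inner $\C$-lineage starting at $\gamma$.

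\smallskip
\emph{Step 3: pieces that lift with degree one.} Exhaust the disjoint union of the open strata by compact sets $Q_1\subset Q_2\subset\cdots$. The law of $u(0)$ under $\nu$ is stationary and gives positive mass to $\M_\Gamma$. By Birkhoff's ergodic theorem we can choose $y_0\in\T_\Gamma$ such that, almost surely, the frequency of the times with $\pi(y_m)\in Q_k$ exists and tends to $1$ as $k\to\infty$.

Take such a trajectory, together with an infinite $\Gamma$-inner $\C$-lineage. Let $U_m$ be the piece of $\Gamma_m$ containing $\gamma_m$, and $Y_m$ the corresponding punctured sphere of $y_m$. The curve $\gamma_m$ is not peripheral in $Y_m$, so it has a hyperbolic length $\ell_m>0$. Let $f_m:\overline{Y}_{m+1}\to\overline{Y}_m$ be the map \eqref{eq:piece}, and call the step \emph{unramified} if $f_m^{-1}(Y_m)=Y_{m+1}$.

Since $\gamma_m$ lifts with degree one, the Schwarz lemma gives $\ell_{m+1}\leq\ell_m$. If $\pi(y_m)\in Q_k$ and the step is not unramified, then $\ell_{m+1}\leq c_k\ell_m$ with a constant $c_k<1$. This holds because the inclusion $f_m^{-1}(Y_m)\subset Y_{m+1}$ is then a strict contraction, the possible maps $f_m$ form a compact family, and simple closed geodesics stay uniformly away from the punctures.

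On the other hand $\ell_m$ is bounded below whenever $\pi(y_m)\in Q_k$. So all but finitely many of the steps taken from $Q_k$ are unramified. Consequently the unramified steps have density one.

An unramified step multiplies $|\chi(Y_m)|$ by its degree, and $|\chi(Y_m)|\leq n-2$. So a run of consecutive unramified steps contains fewer than $n$ steps of degree greater than one. Call a step \emph{faithful} if it is unramified of degree one. We have shown that, with positive probability, there is an infinite $\Gamma$-inner $\C$-lineage whose faithful steps have density one.

Faithfulness is a topological condition, and there are finitely many pairs $(U,\gamma)$ up to $G$. Let $A_0$ and $A_1$ be the matrices, indexed by these pairs, that give the expected numbers of faithful and of other steps of inner $\C$-lineages.

Suppose $\rho(A_0)<1$. Then $\rho(A_0+tA_1)<\theta^2$ for some $t,\theta\in(0,1)$. If $b$ denotes the number of non-faithful steps of a lineage, the expectation of $\sum t^b$ over lineages of length $m$ is $O(\theta^{2m})$. Almost surely this sum is then $O(\theta^m)$. So along every infinite lineage the non-faithful steps have positive lower density, a contradiction.

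Thus $\rho(A_0)\geq1$. By $(*)$, from some pair $(U_0,\gamma_0)$ there is, with positive probability, an infinite $\C$-lineage all of whose steps are faithful.

\smallskip
\emph{Step 4: minimality.} Along such a lineage the punctures of the pieces $U_m$ correspond bijectively. Marked points lift to marked points, and holes lift to holes or to marked points. Let $\Delta_m$ be the disc on the chosen side of $\gamma_m$. It contains at least two punctures of $U_m$.

Suppose that some hole in $\Delta_0$ remains a hole forever. Its boundaries form an infinite Levy lineage, whose $m$-th type is a proper subset of the type of $\gamma_m$. Since $\gamma_m$ has type $S$ infinitely often, some proper subset of $S$ occurs infinitely often. By minimality of $S$, this has probability zero.

So, with positive probability, there is a time $m_0$ after which $\Delta_m$ contains no holes. From then on $\Delta_{m+1}\to\Delta_m$ is a homeomorphism that is bijective on marked points. Any marked point of $\Delta_{m_0}$ therefore belongs to a backward orbit with $a_m\in\Delta_m$. Once $m_0$, $\Delta_{m_0}$ and this backward orbit are chosen, $\Delta_m$ depends only on $i_1,\ldots,i_m$. There are countably many choices, and each has probability zero by Corollary \ref{cor:disc}. This contradiction proves the proposition. \qed

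\section{Rigidity}

We now study tangent vectors that are not contracted. By Teichm\"uller's theorem, a nonzero tangent vector $\xi$ to the Teichm\"uller space of a punctured sphere $Y$ is represented by a Beltrami differential $\|\xi\|\,\bar q/|q|$. Here $q$ is an integrable holomorphic quadratic differential on $Y$, unique up to a positive factor. We call the set of poles of $q$ the \emph{polar set} of $\xi$. The poles are simple, so the polar set consists of at least four punctures.

\begin{lemma}\label{lem:poles}
Let $f:\overline{Y'}\to\overline Y$ be a map \eqref{eq:piece} of degree $\delta$. Let $\xi\neq0$ have polar set $Z$, and let $\xi'$ be its pullback to $Y'$. Then $\|\xi'\|\leq\|\xi\|$. If equality holds, the polar set $Z'$ of $\xi'$ consists of the non-critical points of $f^{-1}(Z)$, and
$$
|Z'|-4\geq\delta\,(|Z|-4).
$$
If in addition $|Z'|=|Z|$, then either $\delta=1$, or $|Z|=4$ and all critical points of $f$ are simple and lie over $Z$.
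\end{lemma}

\begin{proof}
The vector $\xi'$ is represented by $\|\xi\|\,\overline{f^*q}/|f^*q|$, which gives the inequality. If equality holds, the pairing of this Beltrami differential with some integrable $q'$ on $Y'$ of norm one equals $\|\xi\|$. Then $q'/f^*q$ is positive, hence constant, and $Z'$ is the set of poles of $f^*q$. These are the non-critical preimages of $Z$.

A critical point of local degree $e$ satisfies $e\leq2(e-1)$. So Riemann--Hurwitz gives $|Z'|\geq\delta|Z|-2(2\delta-2)$, with equality exactly when all critical points are simple and lie over $Z$.
\end{proof}

\begin{prop}\label{prop:gap}
If $\varphi$ is not Euclidean, then $\rho(A)<1$.
\end{prop}

\begin{proof}
Suppose $\rho(A)=1$. By Proposition \ref{prop:radius}, $L\cdot\Phi^mB_0$ is bounded below. So \eqref{eq:nu} shows that $u'(0)\neq0$ on a set of positive $\nu$-measure.

After lifting $u$ to $\T_\Gamma$, the vector $u'(0)$ has one component for each piece of $\Gamma$. Let $|u|$ be the largest of their Teichm\"uller norms. By Lemma \ref{lem:poles}, $|u_m|$ is non-increasing along every trajectory. By stationarity it is almost surely constant. We may therefore fix $u$ with $|u|>0$ such that $|u_m|=|u|$ for every word. Let $y_0\in\T_\Gamma$ be the value of its lift at $0$.

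A piece of $\Gamma_{m+1}$ on which the norm is attained lies over such a piece of $\Gamma_m$. By K\"onig's lemma, every infinite word gives a chain of pieces $U_0,U_1,\ldots$ on which the norm is attained. Let $Y_m$ be the punctured spheres, and $Z_m$ the polar sets. The numbers $|Z_m|$ are non-decreasing and at most $n$, so they are eventually constant. From then on, by Lemma \ref{lem:poles}, the map $\overline Y_{m+1}\to\overline Y_m$ is unramified outside $Z_m$.

A point of $Z_{m+1}$ that corresponds to a hole lies over a hole in $Z_m$, with local degree one. So a hole in $Z_m$ gives a Levy lineage of length $m$ starting at a curve of $\Gamma$. By Proposition \ref{prop:levy}, almost surely $Z_m$ consists of marked points for all large $m$. Then $\varphi(Z_{m+1})\subset Z_m$, so there is a backward orbit with $a_m\in Z_m$ for all large $m$.

Suppose that $Z_m=P$ for some large $m$. Then $U_m=S^2$, and the next step has degree $d\geq2$. Lemma \ref{lem:poles} shows that $n=4$, that all critical points are simple, and that $Z_{m+1}=P$ contains no critical point. So $\varphi$ is Euclidean, which we have excluded.

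Thus $Z_m\subsetneq P$ for all large $m$. Choose a disc $\Delta_m\subset U_m$ with $\Delta_m\cap P=Z_m$. Once the backward orbit is fixed, $U_m$ is the piece containing $a_m$. So $U_m$, $Z_m$ and the choice of $\Delta_m$ can be taken to depend only on $i_1,\ldots,i_m$.

All critical values of the composite $\overline Y_{m+r}\to\overline Y_m$ lie in $Z_m$. The preimage of $\Delta_m$ in $\overline Y_{m+r}$ is therefore connected, contains $a_{m+r}$, and has only boundary curves of degree one. By Corollary \ref{cor:disc}, this has probability zero for each of the finitely many backward orbits, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Equidistribution}

Let $\mathrm{Fix}_m$ be the set of points of $\HH_m$ where $\tau_m=s_m$. Each of them defines a postcritically finite rational map $f_1\circ\cdots\circ f_m$ of degree $d^m$, whose postcritical set is the configuration $\tau(f_1)$.

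\begin{thm}\label{thm:equi}
Suppose $\varphi$ is not Euclidean. There is a probability measure $\mu$ on $\M$ such that the following hold for every continuous function $g$ with compact support on $\M$.
\begin{enumerate}
\item For every $x\in\M$,
$$
\lim_{m\to\infty}N^{-m}\sum_{f\in\tau_m^{-1}(x)}g(s_m(f))=\int g\,d\mu.
$$
\item $\displaystyle\lim_{m\to\infty}N^{-m}\sum_{f\in\mathrm{Fix}_m}g(\tau_m(f))=\int g\,d\mu$.
\end{enumerate}
In particular $|\mathrm{Fix}_m|\geq(1-o(1))N^m$.
\end{thm}

\begin{proof}
\emph{No mass escapes.} For each boundary divisor let $V_S\geq0$ be minus the logarithm of the norm of its canonical section, in a suitably scaled smooth metric. Put $V_w=\sum_Sw(S)V_S$. The norm of a continuous metric under the finite flat map $\tau$ is continuous. So Lemma \ref{lem:mult}(1) shows that $\E V_w(\pi(y_1))-V_{Aw}(\pi(y_0))$ is bounded by $C\|w\|$ for $y_0\in\T$. Therefore
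$$
\E V_{\mathbf 1}(\pi(y_m))\leq V_{A^m\mathbf 1}(\pi(y_0))+C\sum_{j<m}\|A^j\mathbf 1\|,
$$
which is bounded in $m$ by Proposition \ref{prop:gap}. As $V_{\mathbf 1}$ is proper on $\M$, the laws of $\pi(y_m)$ are tight. So there is a stationary probability measure $\mu$ on $\M$. By Fatou's lemma, almost every trajectory returns infinitely often to some compact subset of $\M$.

\emph{Balls contract.} We claim that every word of length $r+n$ strictly contracts every nonzero tangent vector to $\T$. Otherwise Lemma \ref{lem:poles} gives polar sets with $|Z_{m+1}|-4\geq d(|Z_m|-4)$ for $m<r+n$. Since $|Z_m|\leq n$, we get $|Z_m|=4$ for $m\leq r$. Then all critical values of $F_r$ lie in $Z_0$, so $Z_0=P$, and $\varphi$ is Euclidean as in the previous proof.

By \eqref{eq:perm} and continuity, the contraction is uniform over each compact subset of $\M$. Let $Q\subset\T$ be a closed ball centered at $y_0$. The diameter of $\sigma_{F_m}(Q)$ never increases, and it shrinks by a definite factor after each return to a fixed compact set. Hence
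\begin{equation}\label{eq:shrink}
\diam\sigma_{F_m}(Q)\to0\quad\text{almost surely.}
\end{equation}
So $\E g(\pi(y_m))-\E g(\pi(y'_m))\to0$ for any two starting points. Integrating over $\pi(y'_0)$ with respect to $\mu$ gives (1).

\emph{Periodic points.} Choose a continuous function $\tilde g$ with compact support on $\T$ whose sum over each fiber of $\pi$ is $g$. Let $Q$ be a closed ball centered at $y_0$ that contains the $1$-neighborhood of its support. Then
\begin{equation}\label{eq:fix}
N^{-m}\sum_{f\in\mathrm{Fix}_m}g(\tau_m(f))=\E\sum_{h\in G}\ \sum_{h\sigma_{F_m}(y)=y}\tilde g(y).
\end{equation}
For $m\geq r+n$ the map $h\sigma_{F_m}$ strictly decreases distances, so it has at most one fixed point. By proper discontinuity, the number of $h$ for which $h\sigma_{F_m}(Q)$ meets $Q$ is bounded independently of the word.

Suppose that $\diam\sigma_{F_m}(Q)\leq\epsilon<1$. Any fixed point of $h\sigma_{F_m}$ in $Q$ is within $\epsilon$ of $hy_m$. Conversely, if $hy_m$ lies in the support of $\tilde g$, then $h\sigma_{F_m}$ maps the compact set $Q$ into itself and has a fixed point there. So the double sum in \eqref{eq:fix} differs from $\sum_h\tilde g(hy_m)=g(\pi(y_m))$ by an amount that tends to zero with $\epsilon$. Now \eqref{eq:shrink} and bounded convergence reduce (2) to (1).
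\end{proof}

\begin{cor}
If $\varphi$ is not Euclidean, then for every sufficiently large $m$ there are homeomorphisms $k_1,\ldots,k_m$ fixing $P$ pointwise such that $k_1\circ\varphi\circ k_2\circ\varphi\circ\cdots\circ k_m\circ\varphi$ is combinatorially equivalent to a rational map.
\end{cor}

\begin{proof}
The rational map defined by a point of $\mathrm{Fix}_m$ is equivalent to $F_m\circ h$ for some word and some $h\in G$. This map is conjugate to $h\circ F_m$, which has the stated form.
\end{proof}

\begin{rem}
Iteration is necessary. For $d\geq4$, let $\varphi$ be a simply branched covering that fixes each of its $2d-2$ critical values. No map $k_1\circ\varphi$ is equivalent to a rational map, since a rational map of degree $d$ has at most $d+1$ fixed points.
\end{rem}

\begin{example}
For the covering of Example \ref{ex:running}, the set $\mathrm{Fix}_m$ has at least $(1-o(1))4^m$ points. They define rational maps of degree $2^m$ with five postcritical points and no periodic critical point, and the postcritical sets of these maps equidistribute in $M_{0,5}$.
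\end{example}

\end{document}
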